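# Nematic Order in the XY Spin-Glass with Slow Dynamic Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the infinite-range XY spin-glass whose couplings adapt slowly to the spins, with $n$ the ratio of the spin temperature to the coupling temperature. The known solution assumes that the spins stay isotropically distributed. We prove that this fails: there is a nematic phase, in which the spins share a common axis. For every real $n>1$, under an explicit condition on the quenched biases, we obtain the exact free energy as the maximum of a function of two $2\times2$ matrices. The ordered phase is then nematic for all $n\ge2$, and the isotropic spin-glass is confined to a wedge in $1<n<2$. For arbitrary biases we show that the paramagnet loses equilibrium discontinuously before $n$ reaches 2, and that for every $n>0$ the spins become collinear at low temperature.

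---

Spin systems whose couplings move slowly in response to the spins [1,2] give a physical meaning to replica theory at a finite replica number $n$. Jongen, Bollé and Coolen [3] treated the XY version in replica symmetry, and a longer study followed in [4]. They found a paramagnet, a phase SG1 in which only the spins freeze, and a phase SG2 in which the couplings freeze too. According to [3] the transition to SG1 is second order up to $n=2$, and the phase diagram closely resembles that for Ising spins. The calculation assumes that the order parameters $u$ and $v$, which measure anisotropy, vanish at all temperatures. Rigorous work has concerned neighbouring models. For Ising spins, Talagrand [5] computed the positive moments of the partition function, and the hierarchical model with $n<1$ is solved in [6,7]. For static vector spins, Panchenko's formula [8] contains a maximization over the self-overlap, and Mourrat [9] showed that in the Potts glass this maximum can break the symmetry. In this letter we analyse the XY model with neither a replica-symmetric Ansatz nor an isotropy assumption. We confirm the solution of [3] near the transition for $1<n<4/3$. In large parts of the remaining phase diagram we show that it must be replaced by a nematic phase, which has no Ising counterpart.

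---

We consider $N$ spins $S_i=(\cos\theta_i,\sin\theta_i)$ in equilibrium at temperature $T=1/\beta$, with partition function $Z=\int\prod_i dS_i\,\exp(\beta\sum_{i<j}J_{ij}S_i\cdot S_j)$ and $dS=d\theta/2\pi$. The couplings obey

$$\frac{dJ_{ij}}{dt}=\frac{\langle S_i\cdot S_j\rangle}{N}+\mu(B_{ij}-J_{ij})+\frac{\zeta_{ij}(t)}{\sqrt N}.\tag{1}$$

Here $\zeta_{ij}$ is white noise at temperature $\tilde T$, and the quenched biases $B_{ij}$ are independent centred Gaussians of variance $\tilde B/N$. The stationary density of (1) is proportional to $Z^n$ times a Gaussian with means $B_{ij}$ and variances $\tilde J/N$, where $n=T/\tilde T$ and $\tilde J=\tilde T/\mu$ [3]. As in [3], we take $n$, $T$, $\tilde B\ge0$ and $\tilde J>0$ as independent parameters. We abbreviate

$$K=\beta^2\tilde J,\qquad L=\beta^2\tilde B,\qquad \kappa=K+L,$$

and write $T_0$ for the temperature at which $\kappa=4$. This is the second-order transition temperature of [3].

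Let $H_0,H_1$ be independent copies of $H(S)=(2N)^{-1/2}\sum_{i,j}g_{ij}S_i\cdot S_j$, with standard Gaussian $g_{ij}$. Their covariance is

$$E\,H(S^1)H(S^2)=\tfrac N2\|R^{12}\|^2,\qquad R^{\alpha\beta}=\frac1N\sum_iS_i^\alpha (S_i^\beta)^{\mathsf T},\tag{2}$$

where $\|\cdot\|$ is the Frobenius norm. The terms $i=j$ do not depend on the spins, so we may take $Z=\int\prod_i dS_i\exp(\sqrt L H_0+\sqrt KH_1)$. With $E_0,E_1$ the averages over $H_0,H_1$, we put

$$\mathcal Z=E_1Z^n,\qquad \varphi_N=N^{-1}E_0\log\mathcal Z.\tag{3}$$

Up to a trivial term, $-\tilde T\varphi_N$ is the free energy of [3]. Probabilities refer to the stationary state: $H_0$ is Gaussian, $H_1$ has weight $Z^n/\mathcal Z$, and spin replicas are drawn independently from the Gibbs measure.

The nematic order parameter is $\psi=N^{-1}\sum_je^{2i\theta_j}$. In the notation of [3] it is $v+iu$ at equal replica indices, and $\|R^{11}\|^2=(1+|\psi|^2)/2$. We call the system *nematic* if, for some $p>0$, the event $|\psi|\le p$ has probability exponentially small in $N$. To detect order of any kind we take $k=\max(2,\lceil n\rceil)$ replicas and set

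$$Y=\tfrac12\sum_\alpha|\psi^\alpha|^2+\sum_{\alpha\ne\beta}\|R^{\alpha\beta}\|^2.\tag{4}$$

The system is *paramagnetic* if $\varphi_N\to n\kappa/8$ and $Y\to0$ in probability.

The solution involves two symmetric $2\times2$ matrices, $\lambda\succeq0$ and a traceless $C$. Let $h$ be a centred Gaussian vector with covariance $\lambda$, and define

$$z(h)=\int dS\,e^{h\cdot S+\frac12S\cdot(C-\lambda)S},\qquad 
\Phi(\lambda,C)=\log E z^n-\frac{n}{4\kappa}\Big[\|C\|^2+(n-1)\|\lambda\|^2\Big].\tag{5}$$

We write $\langle\cdot\rangle_h$ for the single-spin average defined by $z$, $m=\langle S\rangle_h$, and $E'$ for the average over $h$ with weight $z^n/Ez^n$. For $n>1$ we shall see that every maximizer of $\Phi$ satisfies

$$\lambda=\kappa E'mm^{\mathsf T},\qquad C=\kappa\big(E'\langle SS^{\mathsf T}\rangle_h-\tfrac12I\big).\tag{6}$$

For $C=0$ and $\lambda=\kappa q_1I/2$ this is the SG1 equation of [3].

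The biases enter through one further condition. Split $h=h_0+h_1$ into independent parts with covariances $\lambda_0$ and $\lambda-\lambda_0$, and let $\rho(h_0)=E_{h_1}z^n/Ez^n$. The condition, void for $L=0$, is

$$E\rho\log\rho\le\frac{n^2}{4L}\|\lambda_0\|^2\qquad\text{for all }0\preceq\lambda_0\preceq\lambda.\tag{7}$$

For isotropic states and small $\lambda_0$, equality in (7) gives the SG1–SG2 line $L[1+(n-1)q_1]^2=4$.

**Theorem 1.** *Let $n>1$. If every maximizer of $\Phi$ satisfies (7), then*

$$\lim_{N\to\infty}\varphi_N=\frac{n\kappa}8+\max\Phi,\tag{8}$$

*and $|\psi|$ lies asymptotically between the smallest and largest values of $\sqrt2\|C\|/\kappa$ over the maximizers, with exponentially improbable deviations. Condition (7) always holds when $\tilde T^2\ge\tilde B$.*

**Theorem 2.** *Let $n>1$. There is $\kappa_c(n)\in(0,4]$ such that $\max\Phi>0$ exactly when $\kappa>\kappa_c(n)$. If $\kappa>\kappa_c(n)$ and $(n,\kappa)$ lies outside the wedge*

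$$n<2,\qquad 4<\kappa<8/n,$$

*then every maximizer has $C\ne0$. Wherever Theorem 1 applies, the system is then nematic.*

**Theorem 3.** *Let $\tilde B\ge0$ and $\tilde J>0$ be arbitrary.*

*(a) For $n\le4/3$ the system is paramagnetic at all $T>T_0$. For $1<n<4/3$ and $T$ slightly below $T_0$, the function $\Phi$ has a single maximizer. It satisfies (7), is isotropic and non-zero, and tends to zero as $T\uparrow T_0$.*

*(b) There are $n_*<2$ and $T_1>T_0$ such that $Y$ is bounded away from zero for $n>n_*$ and $T_0<T<T_1$. For $n_*<n\le2$ this phase is nematic. It is reached discontinuously: the system is paramagnetic at high $T$, and for each $n$ and $T_2>T_0$ there is $\delta>0$ such that, at all $T\ge T_2$ and for all $\epsilon>0$, the event $\epsilon\le Y\le\delta$ is exponentially improbable.*

*(c) For $n=1$ and $\tilde B<4T^2$, we have $\psi\to0$ if $\kappa<8$, and the system is nematic if $\kappa>8$.*

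*(d) For every $n>0$ with $nK\ge1$ and every $\epsilon>0$, outside an exponentially improbable event,*

$$1-|\psi|^2\le\frac{8\sqrt\kappa+4\log(9nK)}{nK}+\epsilon.\tag{9}$$

*In particular, at fixed $\tilde B$ and $\tilde J$, $|\psi|\to1$ as $T\to0$ at fixed $n$, and as $\tilde T\to0$ at fixed $T$.*

All statements about probabilities will follow from one criterion. Let $A$ be a set of configurations of $l$ replicas, and let $Z_A$ be the $l$th root of their joint partition function restricted to $A$. Given $H_0$, the probability of $A$ is

$$\mathcal Z^{-1}E_1\big[Z^n(Z_A/Z)^l\big]\le\big(E_1Z_A^n/\mathcal Z\big)^{\min(1,l/n)}.$$

For $l\ge n$ this follows from $Z_A\le Z$, and for $l<n$ from Hölder's inequality. Both $\log E_1Z_A^n$ and $\log\mathcal Z$ are Lipschitz in the Gaussian variables of $H_0$, with constant $n\sqrt{LN/2}$. Each therefore deviates from its mean by more than $Nx$ with probability at most $2\exp(-Nx^2/n^2L)$. Hence $A$ is exponentially improbable if

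$$\limsup N^{-1}E_0\log E_1Z_A^n<\liminf\varphi_N.\tag{10}$$

By Jensen's inequality it suffices to check this with $\log EZ_A^n$ on the left.

---

We first prove Theorem 1, by evaluating both levels of replicas exactly for real $n>1$ and a real number $r\ge1$ of coupling replicas. To keep track of $\psi$ we add $-\gamma N|\psi|^2/8$ to the exponent of $Z$, with $\gamma<\kappa$. Let $\Phi_\gamma$ be (5) with $\|C\|^2/\kappa$ replaced by $\|C\|^2/(\kappa-\gamma)$. We claim that

$$\lim\frac1N\log E_0\mathcal Z^r=\frac{rn\kappa}8+\max_{C,\;0\preceq\lambda_0\preceq\lambda}\Big\{r\Phi_\gamma(\lambda,C)+\log E\rho^r-\frac{r(r-1)n^2}{4L}\|\lambda_0\|^2\Big\}.\tag{11}$$

We give the argument for $r>1$ and $L>0$. For $r=1$ one merges $H_0$ with $H_1$ and omits everything with index 0. The lower bound is a Guerra interpolation [10], whose sign is reversed for $n>1$ as in [5]. The upper bound uses concentration at a contact point, an idea taken from Mourrat [11].

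Let $x=(x_2,x_1,x_0)=(C,\lambda,\lambda_0)$ range over the cone in (11). Choose matrices with $A_0A_0^{\mathsf T}=\lambda_0$ and $A_1A_1^{\mathsf T}=\lambda-\lambda_0$. Let $Z_{t,x}$ be the partition function with exponent

$$\sqrt{tL}H_0+\sqrt{tK}H_1-\frac{t\gamma N}8|\psi|^2+\sum_i\Big[(A_0\xi_{0i}+A_1\xi_{1i})\cdot S_i+\tfrac12S_i\cdot(C-\lambda)S_i\Big],$$

where the standard Gaussian vectors $\xi_{ji}$ are averaged by $E_j$. Put

$$f(t,x)=(Nnr)^{-1}\log E_0(E_1Z_{t,x}^n)^r.$$

Within this argument, $\langle\cdot\rangle$ denotes the following average. The level-0 variables have weight $(E_1Z^n)^r$. Given these, independent copies of the level-1 variables have weight $Z^n$. Each such copy carries its own Gibbs replicas, labelled $1,2,\dots$ in the first copy, $1',2',\dots$ in the second, and $1'',\dots$ in the third.

Set $X_2=R^{11}-I/2$, $X_1=R^{21}$, $X_0=R^{1'1}$, and

$$(w_2,w_1,w_0)=(1,\,n-1,\,n(r-1)),\qquad(k_2,k_1,k_0)=(\kappa-\gamma,\,\kappa,\,L).$$

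Gaussian integration by parts gives

$$\nabla_{x_j}f=\tfrac12w_j\langle X_j\rangle,\qquad\partial_tf=\frac\kappa8+\frac14\sum_jw_jk_j\langle\|X_j\|^2\rangle.\tag{12}$$

With $P(x)=\sum_jw_j\|x_j\|^2/4k_j$, claim (11) reads $f(1,0)\to\kappa/8+\max_x[f(0,x)-P(x)]$. Note that $f(0,x)$ does not depend on $N$. Completing squares in (12) shows that $\frac{d}{dt}f(t,(1-t)x)\ge\kappa/8-P(x)$. This is the lower bound.

For the upper bound, fix $\epsilon>0$ and $e=(0,2\epsilon I,\epsilon I)$. For $0\le t\le1-\epsilon$ define

$$U(t)=\max_x\Big[f(t,x)-\frac{P(x-e)}{1-t}\Big].$$

The maximum is attained because $f$ is Lipschitz. At a maximizer $x$, put

$$x_j^*=e_j+(1-t)k_j\langle X_j\rangle.\tag{13}$$

Jensen's inequality gives $0\preceq\langle X_0\rangle\preceq\langle X_1\rangle$, and $L\le\kappa$, so $x^*$ lies in the cone. The derivative of the maximand in the direction $x^*-x$ equals $2P(x^*-x)/(1-t)$. It cannot be positive, so $x=x^*$. Thus $x$ is bounded, and $\lambda_0\succeq\epsilon I$, $\lambda-\lambda_0\succeq\epsilon I$. The same reasoning with $t=0$ and $e=0$ proves (6), and confines the maximizers in (11) to a compact set.

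Next we use as coordinates $A_0$, $A_1$ and the traceless part of $C-\lambda$. Apart from the constant $-N\,\mathrm{tr}\lambda/4$, the exponent is linear in these. The conjugate observables are the entries of $X_2$ and of $V_j=N^{-1}\sum_i\xi_{ji}(S_i^1)^{\mathsf T}$. For such an observable $V$, the corresponding second derivative of $f+\mathrm{tr}\lambda/4$ is $N$ times the sum of the variances of $V$ at the three stages of sampling, with weights $1$, $n$ and $nr$. It is therefore at least $N\,\mathrm{Var}\,V$. At a maximizer it is also at most a constant times $1/\epsilon$. Hence $X_2$, $V_1$ and $V_0$ have variances $O(1/N\epsilon)$.

Integration by parts, as in the Ghirlanda–Guerra identities [12], transfers this to the overlaps. For bounded $F=F(S^1,S^2)$ and $G=G(S^1,S^{1'})$,

$$\mathrm{Cov}(V_1,F)=A_1^{\mathsf T}\,\mathrm{Cov}\big(R^{11}+R^{21}+(n-2)R^{31},\,F\big),\tag{14}$$

$$\mathrm{Cov}(V_0,G)=A_0^{\mathsf T}\,\mathrm{Cov}\big(R^{11}+(n-1)R^{21}+R^{1'1}+(n-1)R^{2'1}+n(r-2)R^{1''1},\,G\big).\tag{15}$$

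The inverses of $A_0$ and $A_1$ have norms $O(\epsilon^{-1/2})$.

In (14) take for $F$ the entries of $R^{21}$ and sum over entries. This gives $v+(n-2)v'\to0$, where $v$ is the total variance of $R^{21}$ and $v'$ is its total covariance with $R^{31}$. Since $v'$ is the variance of a conditional mean of $R^{21}$, we have $0\le v'\le v$. Thus $v+(n-2)v'\ge\min(1,n-1)v$, and $v\to0$.

In (15) take for $G$ the entries of $R^{1'1}$. This gives $u+(n-1)u'+n(r-2)u''\to0$. Here $u$ is the variance of $R^{1'1}$, and $u\ge u'\ge u''\ge0$ are the variances of its successive conditional means. The combination is at least $\min(1,n(r-1))u$, so $u\to0$.

The function $U$ is Lipschitz. By (12) and (13), at almost every $t$,

$$U'(t)=\frac\kappa8+\frac14\sum_jw_jk_j\langle\|X_j-\langle X_j\rangle\|^2\rangle=\frac\kappa8+o(1),$$

uniformly in $t$. Therefore $f(1-\epsilon,e)\le U(1-\epsilon)\le U(0)+\kappa/8+o(1)$. Letting $N\to\infty$ and then $\epsilon\to0$ proves (11).

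Now set $\gamma=0$. The case $r=1$ and Jensen's inequality bound $\limsup\varphi_N$ by the right-hand side of (8), and settle the case $L=0$. As $r\downarrow1$,

$$\log E\rho^r=(r-1)E\rho\log\rho+O((r-1)^2)$$

uniformly on compact sets, and the maximizing $(\lambda,C)$ in (11) approach maximizers of $\Phi$. Under (7), the limit in (11) therefore exceeds $r$ times its value at $r=1$ by only $o(r-1)$. Hölder's inequality gives

$$\mathrm{Prob}\big(\mathcal Z\ge\tfrac12E_0\mathcal Z\big)\ge\big[(\tfrac12E_0\mathcal Z)^r/E_0\mathcal Z^r\big]^{1/(r-1)}.$$

So this probability is at least $e^{-\delta N}$ for every $\delta>0$ and large $N$. The concentration of $\log\mathcal Z$ then yields (8).

For the statement about $\psi$, let $Z_\gamma$ be the partition function with the added term. We have $Z_A\le e^{\gamma Np^2/8}Z_\gamma$ for $A=\{|\psi|\le p\}$ when $\gamma>0$, and for $A=\{|\psi|\ge p\}$ when $\gamma<0$. The one-sided derivatives of $\max\Phi_\gamma$ at $\gamma=0$ are the extreme values of $-n\|C\|^2/4\kappa^2$ over the maximizers. The statement follows from (10) and from (11) with $r=1$ and small $|\gamma|$.

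It remains to verify (7) when $\tilde T^2\ge\tilde B$, that is, when $n^2L\le1$. Let $\rho_s$ correspond to $s\lambda_0$, and put $\mathcal I(s)=E\rho_s\log\rho_s$. The function $\rho_s$ is even and solves a backward heat equation. Hence $\mathcal I(0)=\mathcal I'(0)=0$ and

$$\mathcal I''(s)=\tfrac12E\big[\rho_s\,\mathrm{tr}(\lambda_0M\lambda_0M)\big],\qquad M=\nabla^2\log\rho_s.\tag{16}$$

The function $z^n$ is log-convex, and $\nabla^2z^n/z^n=n\langle SS^{\mathsf T}\rangle_h+n(n-1)mm^{\mathsf T}\preceq n^2I$. Averaging preserves both properties, so $0\preceq M\preceq n^2I$. Thus $\mathcal I(1)\le n^4\|\lambda_0\|^2/4$, which completes the proof of Theorem 1.

---

We turn to the stability of isotropic solutions and Theorem 2. Write $\sigma_z=\mathrm{diag}(1,-1)$, and consider $\lambda=aI+b\sigma_z$ and $C=c\sigma_z$. For every real $n$, integration by parts shows that $\partial_a$, $\partial_b$ and $\partial_c$ act on $E[z^n\langle\cdot\rangle_h]$ by inserting, respectively,

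$$\sum_{\alpha<\beta}\cos(\theta_\alpha-\theta_\beta),\qquad\sum_{\alpha<\beta}\cos(\theta_\alpha+\theta_\beta),\qquad\tfrac12\sum_\alpha\cos2\theta_\alpha.$$

The sums are counted as if there were $n$ replicas. With $l$ replicas already present, one new replica has multiplicity $n-l$, and a new pair has multiplicity $(n-l)(n-l-1)/2$. In particular $\Phi$ is smooth up to the boundary of its domain.

The first step is to show that a solution of (6) with $C=0$ has $\lambda=aI$. After a rotation we may assume $0\le b\le a$. For $b<a$,

$$\partial_b\partial_c\log Ez^n=\frac{n(n-1)}2\Big[E'\mathrm{Cov}_h\big(\cos2\theta,\;m_xS_x-m_yS_y\big)+\frac n2\,\mathrm{Cov}'\big(\langle\cos2\theta\rangle_h,\;m_x^2-m_y^2\big)\Big].\tag{17}$$

The signs follow from a decomposition familiar for plane rotators [13]. By symmetry take $h_x,h_y\ge0$. Given $S_x^2$, the signs of $S_x$ and $S_y$ are independent. The conditional mean $|S_x|\tanh(h_x|S_x|)$ of $S_x$ increases with $S_x^2$, while that of $S_y$ decreases. Since $\cos2\theta=2S_x^2-1$,

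$$\mathrm{Cov}_h(\cos2\theta,S_x)\ge0,\qquad\mathrm{Cov}_h(\cos2\theta,S_y)\le0,\qquad\mathrm{Cov}_h(S_x,S_y)\le0,$$

and the first inequality is strict for $h_x>0$. So the first term in (17) is positive.

The same inequalities show that $\langle\cos2\theta\rangle_h$ and $m_x^2-m_y^2$ both increase with $|h_x|$ and decrease with $|h_y|$. They also show that the density of $(|h_x|,-|h_y|)$ under $E'$ has a non-negative mixed logarithmic derivative. For such a density, increasing functions are positively correlated by the FKG inequality [14]. The second term in (17) is thus non-negative.

It follows that $E'\langle\cos2\theta\rangle_h=(2/n)\partial_c\log Ez^n$ increases strictly with $b$. At $c=0$ it vanishes for $b=0$. By (6) it must vanish when $C=0$, so $b=0$.

The second step is to examine an isotropic solution with $a>0$. Put $m_j=I_j(|h|)/I_0(|h|)$, with $I_j$ the modified Bessel functions, and

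$$q=E'm_1^2,\qquad q_2=E'm_2^2,\qquad q_3=E'm_1^2m_2,\qquad q_4=E'm_1^4.$$

Equation (6) says $a=\kappa q/2$. The Bessel recurrences give

$$m=\tfrac12(1-m_2)h,\qquad m_1\frac{dm_2}{d|h|}=(1-m_2)(m_1^2-m_2).$$

As $m_2$ is increasing, $m_2\le m_1^2$, and so $0<q_3\le q_4\le q$. We apply the identity $E'(h\cdot F)=aE'(\mathrm{div}F+n\,m\cdot F)$ to $F=(1-m_2)m/2$, using $\mathrm{div}\,m=1-m_1^2$. The left-hand side is $q$, and we obtain

$$4/\kappa=1-q_2+(n-2)(q-q_3).\tag{18}$$

Let $\mathcal H$ be the Hessian of $\Phi$ in $(b,c)$, divided by $n(n-1)/8$. The insertion rule and an average over the direction of $h$ give

$$\begin{aligned}\mathcal H_{bb}&=2+4(n-2)q+(n-2)(n-3)q_4-8/\kappa\\&=2q_2+(n-2)\big[2q+2q_3+(n-3)q_4\big],\\ \mathcal H_{bc}&=2q+(n-2)q_3,\\ \mathcal H_{cc}&=q_2+\frac{1-8/\kappa}{n-1},\end{aligned}\tag{19}$$

where the second line uses (18). For $n\ge2$ we have $\mathcal H_{bb}>0$, because $q_4\le q$ and $q_2>0$. The solution is then never a local maximum.

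For $1<n<2$, put $s=2-n$ and $w=\mathcal H_{bc}=2q-sq_3$. Equation (18) forces $\kappa>4$. Suppose that $\kappa\ge8/n$. Then (18) gives $2q_2\ge s(1-2q+2q_3)$, and hence

$$\mathcal H_{bb}\ge s\big[1-4q+(1+s)q_4\big]\ge s(1-2w),\qquad\mathcal H_{cc}\ge q_2-1.$$

In the direction $(1,w)$ the quadratic form is therefore at least

$$s(1-2w)+2w^2+(q_2-1)w^2=(w-s)^2+s(1-s)+q_2w^2>0.$$

So a non-zero maximizer with $C=0$ can exist only inside the wedge.

Finally, $\max\Phi$ is continuous and non-decreasing in $\kappa$, and $\Phi(0,0)=0$. The function $\log Ez^n$ has bounded second derivatives and zero gradient at the origin, so $\max\Phi=0$ for small $\kappa$. At the origin $\partial_a^2\Phi=\frac14n(n-1)(1-4/\kappa)$, so $\max\Phi>0$ for $\kappa>4$. This proves Theorem 2.

The Hessian (19) depends on $\tilde B$ and $\tilde J$ only through $\kappa$. For $n>1$, the SG1 saddle point of [3] is thus unstable outside the wedge for every choice of biases. The unstable modes are replica symmetric, and lie in the sector that was set to zero in [3].

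---

For Theorem 3 we need a lower bound that tolerates strong biases. Let $n$ be a positive integer, and regard $X=(S^1,\dots,S^n)$ as a vector in $\mathbb R^{2n}$. Let $\nu$ be a positive continuous probability density with respect to the uniform measure, with $\nu(-X)=\nu(X)$ and maximum $\bar\nu$. Put $\Sigma=\int\nu\,XX^{\mathsf T}$. We claim that

$$\liminf\varphi_N\ge\frac\kappa4\|\Sigma\|^2-\int\nu\log\nu\qquad\text{if }L\bar\nu^2<4.\tag{20}$$

The proof is a conditioned second-moment argument of the kind used for spiked matrices [15]. With $\Sigma_N=N^{-1}\sum_iX_iX_i^{\mathsf T}$,

$$\mathcal Z=\int\exp\Big(\sqrt L\sum_\alpha H_0(S^\alpha)+\frac{NK}4\|\Sigma_N\|^2\Big).$$

Let $\Omega$ be the set on which $\Sigma_N$ and $N^{-1}\sum_i\log\nu(X_i)$ are within $\epsilon$ of their means under $\nu$. Define

$$\mathcal W=\int_\Omega\prod_i\nu(X_i)\,\exp\Big(\sqrt L\sum_\alpha H_0(S^\alpha)-\frac{NL}4\|\Sigma_N\|^2\Big).$$

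Then $N^{-1}\log(\mathcal Z/\mathcal W)$ is at least the right-hand side of (20) minus $O(\epsilon)$, and $E_0\mathcal W\to1$. With $\Gamma$ a standard Gaussian $2n\times2n$ matrix,

$$E_0\mathcal W^2=E_\Gamma\int_{\Omega\times\Omega}\prod_i\nu(X_i)\nu(X_i')\,\exp\Big(\sqrt{L/N}\sum_iX_i\cdot\Gamma X_i'\Big).$$

Since $\nu$ is even and $I_0(s)\le e^{s^2/4}$,

$$\int\nu\,e^{y\cdot X}\le1+\bar\nu\big(e^{|y|^2/4}-1\big)\le e^{\bar\nu|y|^2/4}.$$

We drop the constraint on $X$, and use $\Sigma_N'\preceq(\bar\nu/2+\epsilon)I$ on $\Omega$. This gives

$$E_0\mathcal W^2\le E_\Gamma\exp\big[\tfrac14L\bar\nu(\tfrac12\bar\nu+\epsilon)\|\Gamma\|^2\big],$$

which is finite for small $\epsilon$ and independent of $N$. So $\mathcal W\ge1/2$ with probability bounded below, and the concentration of $\log\mathcal Z$ proves (20).

Taking $n=1$, $K=0$ and $\nu=1$ gives $\liminf N^{-1}E\log Z\ge\kappa/8$ for $\kappa<4$. By Jensen's inequality, $\liminf\varphi_N\ge n\kappa/8$ for $\kappa<4$ and every $n>0$.

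The matching upper bounds come from (2). For a set $A$ of configurations of $l$ replicas, with $Y$ defined by (4) for these replicas,

$$EZ_A^l=\int_A\exp\Big[N\kappa\Big(\frac l8+\frac Y4\Big)\Big].\tag{21}$$

For $l=2$ we have $2\|R^{12}\|^2=|R_+|^2+|R_-|^2$, where $R_\pm=N^{-1}\sum_je^{i(\theta^1_j\pm\theta^2_j)}$. Under the uniform measure $R_+$ and $R_-$ are independent. Each of $|R_\pm|$ and $|\psi|$ exceeds $p$ with probability at most $e^{-Np^2+o(N)}$. For the one-replica set $A=\{p\le|\psi|\le p+\epsilon\}$ we therefore find, up to $O(\epsilon)+o(1)$,

$$\frac1N\log EZ_A\le\frac\kappa8-\Big(1-\frac\kappa8\Big)p^2,\qquad\frac1N\log EZ_A^2\le\frac\kappa4(1+p^2).\tag{22}$$

The second bound requires $\kappa\le4$. For $1\le n\le2$ and $\kappa\le4$, Hölder's inequality gives

$$\frac1N\log EZ_A^n\le\frac{n\kappa}8-\Big(2-n-\frac{n\kappa}8\Big)p^2.\tag{23}$$

For $n<1$ we use $EZ_A^n\le(EZ_A)^n$ instead.

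If $n\le4/3$ and $\kappa<4$, the coefficient of $p^2$ in these bounds is negative. Summing over finitely many such sets gives $\varphi_N\to n\kappa/8$, and (10) gives $\psi\to0$. For the two-replica set $\{|\psi^1|,|\psi^2|\le\epsilon,\ \|R^{12}\|\ge p\}$, the exponent in (21) is at most $\kappa(1+\epsilon^2)/4-2(1-\kappa/4)p^2$. So $R^{12}\to0$ as well. This proves the first part of (a).

For the second part, let $1<n<4/3$. At $\kappa=4$ the coefficient of $p^2$ in (23) is still negative, so (11) gives $\max\Phi_\gamma=0$ for some $\gamma<0$. Every maximizer of $\Phi$ then has $C=0$. By the first step above and (18), it is the origin. Hence the maximizers tend to the origin as $\kappa\downarrow4$. With $\tau=1-4/\kappa$, the insertion rule gives

$$\Phi=-\frac n{32}\Big(\frac8\kappa-1\Big)\|C\|^2+\frac{n(n-1)}{48}\Big[3\tau\|\lambda\|^2-(2-n)\,\mathrm{tr}\lambda^3\Big]+O\big(\|C\|^3+\|C\|\|\lambda\|^2+\|\lambda\|^4\big).$$

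The inequality $\Phi\ge0$ forces $\lambda=O(\tau)$ and $C=O(\tau^{3/2})$ at a maximizer. In the variables $\lambda/\tau$ and $C/\tau^{3/2}$, the function $\Phi/\tau^3$ converges locally with two derivatives. The limit has a single, non-degenerate maximum, at $C=0$ and $\lambda/\tau=2I/(2-n)$. For small $\tau$ the maximizer is therefore unique, hence invariant under rotations. Near the origin $M\to nI/2$ in (16), so $E\rho\log\rho=[n^2/16+o(1)]\|\lambda_0\|^2$. Since $L<4$ near $T_0$, condition (7) holds. This completes (a).

For (b) and (c) we use the density proportional to $e^{s\cos\phi}$ on the circle. For small $s$ it has a small mean $\sigma=\langle\cos\phi\rangle$ and relative entropy $\sigma^2+\sigma^4/4+O(\sigma^6)$.

For $n=1$ we take $\nu\propto e^{s\cos2\theta}$. Then (20) gives $\liminf\varphi_N\ge\kappa(1+\sigma^2)/8-\sigma^2-O(\sigma^4)$, which exceeds $\kappa/8$ for $\kappa>8$ and small $s$. By (21), the set $|\psi|\le p$ has exponent at most $\kappa(1+p^2)/8$. So the system is nematic, by (10). For $\kappa<8$, the choice $\nu=1$ and the first bound in (22) give $\psi\to0$. This proves (c). The mechanism here is that of the planar Maier–Saupe model [16].

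For $n=2$ we take

$$\nu\propto\exp\big[s\cos(\theta^1+\theta^2)+s\cos(\theta^1-\theta^2)\big].$$

Under $\nu$, the means of $R_\pm$ are $\sigma$ and those of $\psi^1,\psi^2$ are $\sigma^2$. Hence $\|\Sigma\|^2=(1+\sigma^2)^2$. At $\kappa=4$, where $L<4$, (20) gives

$$\liminf\varphi_N\ge(1+\sigma^2)^2-2\sigma^2-\tfrac12\sigma^4+O(\sigma^6)=1+\tfrac12\sigma^4+O(\sigma^6).$$

For small $s$ this exceeds the paramagnetic value 1. The strict inequality $\liminf\varphi_N>n\kappa/8$ persists on an interval $T_0\le T<T_1$. It extends to all $n>2$ because $\varphi_N/n$ is non-decreasing in $n$. It extends to an interval $n_*<n\le2$ because $\varphi_N$ is convex in $n$ and locally bounded, uniformly in $N$. For $n\le2$, the second bound in (22) shows that the set $|\psi|\le p$ has exponent at most $n\kappa(1+p^2)/8$. By (10) the phase is nematic.

To see the discontinuity, apply (21) with $l=k\ge n$. Under the uniform measure the single-site variables $\cos2\theta^\alpha$, $\sin2\theta^\alpha$ and $S^\alpha_\mu S^\beta_{\mu'}$ ($\alpha<\beta$) are centred and uncorrelated, with variances $1/2$, $1/2$ and $1/4$. The Cramér rate function of their empirical means is therefore $Y+O(Y^{3/2})$. For $T\ge T_2>T_0$ there are then $\delta,c>0$ such that the set $\epsilon\le Y\le\delta$ satisfies

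$$\limsup N^{-1}\log EZ_A^n\le\frac nk\limsup N^{-1}\log EZ_A^k\le\frac{n\kappa}8-c\epsilon.$$

By (10) this set is exponentially improbable. The bound also holds for $\epsilon=0$, so $Y>\delta$ whenever $\liminf\varphi_N>n\kappa/8$. The variables are bounded, so the rate function is everywhere at least a positive multiple of $Y$. The same argument then shows that the system is paramagnetic at high $T$. This proves (b).

For (d), let $A=\{|\psi|\le p\}$. As a function of the Gaussian variables in $H_1$, $\log Z_A$ has squared Lipschitz constant at most $NK(1+p^2)/4$. Also $H=\frac12\sum_{i,j}W_{ij}S_i\cdot S_j$, where $W$ is a Wigner matrix whose top eigenvalue tends to 2. Hence $E\log Z_A\le N\sqrt\kappa+o(N)$, and Gaussian concentration gives

$$\limsup\frac1{nN}E_0\log E_1Z_A^n\le\frac{nK}8(1+p^2)+\sqrt\kappa.$$

For a lower bound on $Z$, apply Jensen's inequality with independent angles uniform on $[-\alpha,\alpha]$, where $\alpha^2=3/nK$. The averaged $H_1$ is Gaussian, with variance at least $\frac N2(\sin\alpha/\alpha)^4\ge\frac N2(1-\frac23\alpha^2)$. The averaged $H_0$ has mean zero. Therefore

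$$\frac{\varphi_N}n\ge\frac{nK}4\Big(1-\frac23\alpha^2\Big)-\log\frac\pi\alpha\ge\frac{nK}4-\frac12\log(9nK).$$

Comparing the two bounds in (10) gives (9).

For the values $\tilde B=1$, $\tilde J=3$ drawn in [3] we have $T_0=1$, and Theorem 3 changes the phase diagram in three places. At $n=1$ the system is nematic for $1/2<T<1/\sqrt2$, inside the region assigned to SG1. At $n=2$, and for somewhat smaller $n$, order appears discontinuously above $T=1$ and is nematic. At low $T$ the spins are nearly collinear for every $n>0$.

---

In conclusion, slow couplings make an XY spin-glass break its rotational symmetry globally. For $n>1$, and whenever (7) holds, replica symmetry is exact provided that the order parameters are allowed to be anisotropic. The isotropic glass then survives only inside the wedge $4<\kappa<8/n$, whose corner $n=1$, $\kappa=8$ is an exact nematic transition point. For all biases the first-order regime begins strictly below the value $n=2$ found in [3]. We have not computed the free energy of the ordered phases when (7) fails, as it should in SG2, or when $n<1$. Nor have we located the nematic boundary inside the wedge, or the value of $n_*$ in $[4/3,2)$.
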